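\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fin}{\hfill$\Box$\medskip}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\begin{document}

\noindent{\Large\bf The Hopf algebra of a vertex model as an algebra of
functions}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent{\bf Abstract:} A theorem of Banica attaches a minimal Hopf
algebra to any $u\in\LL(V)\otimes\LL(W)$ whose iterated inverse transposes
exist. We give a short proof, in which this Hopf algebra is written down as an
algebra of functions on the set of products and inverses of $u$. No Hopf ideal
and no previously constructed Hopf algebra is needed. The description of the
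standard invariant of the associated subfactor and the existence of a
$C^*$-norm then follow by evaluating functions at points.

\section*{Introduction}

Fix a field $k$, two finite dimensional spaces $V,W$, and
$u\in\LL(V)\otimes\LL(W)$. We are concerned with the ways of writing
$$u=(\id\otimes\pi)v,$$
with $v$ a corepresentation and $\pi$ a representation of a Hopf algebra $H$.
The main theorem of \cite{ba} (Th.~1.1 there) says when this is possible, shows
that there are then a maximal and a minimal such triple $(H,v,\pi)$, and
characterises the minimal one by a faithfulness condition. It applies in
particular to the vertex models of subfactor theory, which are the solutions of
$$(t\otimes\id)u^{-1}=((t\otimes\id)u)^{-1}\qquad(\star)$$
where $t$ is the transposition. Two further theorems of \cite{ba} compute the
standard invariant of a vertex model in terms of a minimal triple (Th.~4.1),
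and turn $H$ into a compact quantum group in the unitary case (Th.~5.1). We
prove all three in their original generality, as Theorems 1.1, 3.1 and 4.1
below.

The proofs known to us reach $H$ from above. One first puts a Hopf structure on
an algebra given by generators and relations, obtaining a free Hopf algebra in
the sense of Takeuchi \cite{ta}. One then divides by a Hopf ideal. In \cite{ba}
this ideal comes from the finite dual. The shortest version, due to Banica and
Bichon, takes the sum of all Hopf ideals in a kernel \cite[Th.~2.1]{bb}; to get
the faithfulness statement one must still identify this sum, by showing that a
certain intersection of kernels is a Hopf ideal \cite[Prop.~2.2]{bb}. In the
unitary case it remains to show that the quotient carries an involution, and
that its largest $C^*$-seminorm is a norm.

We proceed as one does for a matrix group. Matrices over algebras $A$ and $B$
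have a product, which is a matrix over $A\otimes B$, and we regard the inverse
of a matrix over $A$ as a matrix over $A^{op}$. Let $G$ be the set generated by
$u$ under these operations. Then $H$ is the algebra of polynomial functions on
$G$, with
$$\Delta f(x,y)=f(xy),\quad \varepsilon f=f(1),\quad Sf(x)=f(x^{-1}),\quad
\pi f=f(u).$$
In the unitary case we add $f^*(x)=f(x)^*$ and $\|f\|=\sup_x\|f(x)\|$. The
operations are defined on all functions, so none of them has to be pushed
through a quotient. Faithfulness, and the fact that $\|\cdot\|$ is a norm, both
say that a function vanishing everywhere is zero. The maximal triple comes from
the same construction, with one more generator added to $G$.

\medskip
{\em Comments.} Multiplying matrices with commuting entries, and inverting them
over the opposite algebra, is a classical point of view on quantum groups; see
Manin \cite{ma}. The closest earlier construction is \cite[Prop.~2.2]{bb}, where
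the representations $\rho_x$ of Section~1 appear, up to the order of tensor
factors; see also \cite{ss} for $C^*$-algebras. These works start from a given
Hopf algebra or quantum group. Our observation is that the matrix alone is
enough, so that one lemma replaces the whole sequence of steps above. Earlier
sources for the auxiliary statements are given where they occur. No result of
\cite{ba} or \cite{bb} is used.

\section{Construction of the algebra of functions}

Algebras, subalgebras and morphisms are unital. We choose a basis of $V$ and its
dual basis, so that $\LL(V)\otimes A$ and $\LL(V^*)\otimes A$ both become
$M_s(A)$. Linear maps act on matrices entry by entry. For $x\in M_s(A)$ and
$y\in M_s(B)$ we define $x\odot y\in M_s(A\otimes B)$ by
$$(x\odot y)_{ab}=\sum_c x_{ac}\otimes y_{cb}.$$
This is the ordinary product $xy$, with $A$ and $B$ viewed as commuting inside
$A\otimes B$. For invertible $x$ let $\hat x=(x^{-1})^t$. We call $x$
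{\em admissible} if the recursion $x_0=x$, $x_{n+1}=\widehat{x_n}$ produces only
invertible matrices.

A corepresentation of a Hopf algebra $K$ is a square matrix $w$ over $K$ with
$\Delta w=w\odot w$ and $\varepsilon w=1$. The antipode axiom gives
$Sw=w^{-1}$. Since $S$ is counital and anticomultiplicative, $\hat w=(Sw)^t$ is
again a corepresentation. Hence $w$ is admissible, and $w_n$ is $S^nw$ or its
transpose. The following terminology is that of \cite{ba}.

\begin{defi}
A model for $u$ consists of a Hopf algebra $K$, a corepresentation
$w\in M_s(K)$ and an algebra morphism $\rho:K\to\LL(W)$ with $\rho(w)=u$.

It is left-faithful if the entries of the $w_n$ generate the algebra $K$. Let
$\langle\CC_\rho\rangle$ be the smallest $S^*$-stable subalgebra of $K^*$
containing $\CC_\rho=\{\lambda\rho\mid\lambda\in\LL(W)^*\}$. A left-faithful
model is bi-faithful if $\langle\CC_\rho\rangle$ is dense in $K^*$, that is, if
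its annihilator in $K$ is zero.
\end{defi}

\begin{defi}
A morphism $(K,w,\rho)\to(K',w',\rho')$ of left-faithful models for $u$ is a
Hopf algebra morphism $\varphi$ with $\varphi(w)=w'$ and $\rho'\varphi=\rho$.
The maximal and minimal models are the initial and final objects of this
category.
\end{defi}

Any algebra morphism $\varphi$ on $K$ satisfies $\varphi(w_n)=\varphi(w)_n$, so
in the left-faithful case it is determined by $\varphi(w)$. Checking on the
entries of the $w_n$ also gives:
\begin{itemize}
\item[(U)] Between left-faithful models for $u$, an algebra morphism sending $w$
to $w'$ is unique, is surjective, and is a morphism of models.
\end{itemize}

\begin{theo}
For $u\in\LL(V)\otimes\LL(W)$, over any field, the following are equivalent:

(i) $u$ has a model.

(ii) $u$ has a maximal model.

(iii) $u$ has a minimal model.

(iv) $u$ is admissible.

\noindent When they hold, a model is minimal if and only if it is bi-faithful.
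\end{theo}

Clearly (ii) and (iii) each imply (i), and (i) implies (iv) because $u=\rho(w)$
with $w$ admissible. For the rest, call {\em point} an algebra $A_x$ together
with an admissible matrix $x\in M_s(A_x)$. Let $1$ be the identity matrix over
$k$, and let $x^-$ be the matrix $x^{-1}$ regarded over $A_x^{op}$. If $x,y$ are
points then so are $x\odot y$ and $x^-$, and
\begin{equation}\label{hat}
(x\odot y)_n=x_n\odot y_n,\qquad (x^-)_n=(x_n)^-.
\end{equation}
It suffices to see this for $n=1$. The first formula is
$(y^{-1}x^{-1})^t=\hat x\hat y$, which holds because $A_x$ and $A_y$ commute.
For the second, transposition is an anti-isomorphism
$M_s(A_x)\to M_s(A_x^{op})$, so $x^-=\hat x^t$ has inverse $(\hat x^{-1})^t$,
whose transpose is $(\hat x)^-$.

A set $G$ of points is {\em stable} if it contains $1$ and is closed under these
two operations. Any set of points generates a stable set. We view the elements
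of the algebra $P=\prod_{x\in G}A_x$ as functions $x\mapsto f(x)\in A_x$. The
{\em coordinate matrix} $v\in M_s(P)$ is given by $v(x)=x$. It is admissible,
with $v_n(x)=x_n$. Let $k[G]\subset P$ be the subalgebra generated by the
entries of the $v_n$.

\begin{lemm}
If $G$ is stable then $k[G]$ is a Hopf algebra, with
$$\Delta f(x,y)=f(x\odot y),\qquad \varepsilon f=f(1),\qquad Sf(x)=f(x^-),$$
and $v$ is a corepresentation of it.
\end{lemm}

{\em Proof.} As usual $P\otimes P$ embeds in the algebra
$P_2=\prod_{x,y}A_x\otimes A_y$ of functions of two variables. Indeed, if
$\sum f_i\otimes g_i$ maps to zero and the $g_i$ are linearly independent, then
$\sum\lambda(f_i(x))g_i=0$ for all $x$ and $\lambda\in A_x^*$, so all $f_i$
vanish.

The formulas define morphisms $\Delta:P\to P_2$ and $\varepsilon:P\to k$, and an
antimorphism $S:P\to P$. By (\ref{hat}),
$$\Delta v_n=v_n\odot v_n,\qquad\varepsilon v_n=1,\qquad
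Sv_n=v_n^{-1}=v_{n+1}^t.$$
So $\Delta$ maps $k[G]$ into $k[G]\otimes k[G]$, and $S$ preserves $k[G]$. The
same equalities give the coassociativity, counit and antipode axioms on the
entries of the $v_n$, and the elements satisfying these axioms form a
subalgebra. \fin

{\em Proof of $(iv)\Longrightarrow(iii)$.} Let $G$ be the stable set generated
by $u$, and put $H=k[G]$ and $\pi f=f(u)$. Then $(H,v,\pi)$ is a left-faithful
model. Let $(K,w,\rho)$ be another one. Every $x\in G$ is the image of $w$ under
a unique algebra morphism $\rho_x:K\to A_x$, because we can take, inductively,
\begin{equation}\label{rho}
\rho_u=\rho,\qquad\rho_1=\varepsilon,\qquad
\rho_{x\odot y}=(\rho_x\otimes\rho_y)\Delta,\qquad\rho_{x^-}=\rho_xS.
\end{equation}
The morphism $\Phi=(\rho_x)_{x\in G}:K\to P$ sends $w$ to $v$, so its image is
$H$. By (U), $(H,v,\pi)$ is minimal.

\medskip
{\em Proof of the last assertion.} Keep this notation and let
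$\CC_x=\{\lambda\rho_x\mid\lambda\in A_x^*\}$. The $A_x$ are finite dimensional,
so (\ref{rho}) gives
$$\CC_u=\CC_\rho,\qquad\CC_1=k\varepsilon,\qquad
\CC_{x\odot y}=\mathrm{span}\,\CC_x\CC_y,\qquad\CC_{x^-}=S^*\CC_x.$$
Thus $\langle\CC_\rho\rangle=\sum_x\CC_x$, whose annihilator is $\ker\Phi$. So
$(K,w,\rho)$ is bi-faithful exactly when $\Phi$ is an isomorphism onto the
minimal model.

\medskip
{\em Proof of $(iv)\Longrightarrow(ii)$.} Let $F$ be the algebra presented by
the entries of matrices $z=z_0,z_1,\ldots$ and the relations
$z_nz_{n+1}^t=z_{n+1}^tz_n=1$. By definition $z$ is a point, and every point is
its image under an algebra morphism. Let $G'$ be the stable set generated by $u$
and $z$. With its coordinate matrix and the evaluation at $u$, the Hopf algebra
$k[G']$ is a left-faithful model. If $(K,w,\rho)$ is another one, the evaluation
at $z$ followed by $z\mapsto w$ is an algebra morphism $k[G']\to F\to K$ sending
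the coordinate matrix to $w$. By (U), $k[G']$ is maximal. \fin

\section{Intertwiners}

If $r$ is a square matrix of any size over an algebra, let $\End(r)$ be the
algebra of matrices over $k$ which commute with $r$. The next statement is a
case of the Tannakian description of Hopf images, for which see
\cite[Section 8]{bb}.

\begin{prop}
If $(H,v,\pi)$ is the minimal model for $u$, then $\End(r)=\End(\pi(r))$ for
every corepresentation $r$ of $H$.
\end{prop}

{\em Proof.} Write $H=k[G]$ with $G$ generated by $u$. The equalities
$\Delta r=r\odot r$, $\varepsilon r=1$ and $Sr=r^{-1}$ read
\begin{equation}\label{rep}
r(x\odot y)=r(x)\odot r(y),\qquad r(1)=1,\qquad r(x^-)=r(x)^-.
\end{equation}
So for a matrix $T$ over $k$, the points $x\in G$ such that $T$ commutes with
$r(x)$ form a stable set. If this set contains $u$, it is all of $G$. \fin

Condition $(\star)$ says that $u$ and $\hat u$ are invertible and $u_2=u$, so it
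implies admissibility. By (\ref{hat}) it then holds at every point generated by
$u$, and therefore for $v$. In particular it holds for $u\odot u^-$. When
$\LL(W)^{op}$ is identified with $\LL(W^*)$ by transposition, this point is
$$u'=u_{12}((\id\otimes t)u^{-1})_{13}\in\LL(V)\otimes\LL(W\otimes W^*),$$
where the subscripts, in this formula only, number the tensor legs.

Let $B_i=M_s(k)^{\otimes i}$, embedded in $B_{i+1}$ by $T\mapsto T\otimes1$. For
$0\le j\le i$ let $B_{ji}\subset B_i$ be the product of the factors
$j+1,\ldots,i$. Given a point $x$ satisfying $(\star)$, let $x^{[l]}$ be the
copy of $x_{l-1}$ in $B_{l-1,l}\otimes A_x$, and put
$$x^{[j,i]}=x^{[j+1]}x^{[j+2]}\cdots x^{[i]}\in B_{ji}\otimes A_x.$$
This is the alternating tensor product of $i-j$ copies of $x$ and $\hat x$,
beginning with $x$ if $j$ is even and with $\hat x$ if $j$ is odd. The lattice
$L(x)$ is the family of subalgebras $\End(x^{[j,i]})\subset B_{ji}$, with the
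inclusions inherited from $\bigcup B_i$.

Tensor products of corepresentations are corepresentations, so $v^{[j,i]}$ is
one, and its value at $x$ is $x^{[j,i]}$. Proposition 2.1 therefore gives
\begin{equation}\label{lat}
L(u)=L(v)
\end{equation}
for every solution $u$ of $(\star)$ and its minimal model $(H,v,\pi)$.

\section{Application to the commuting squares}

Here $k$ has characteristic zero, $V$ and $W$ are nonzero, and $A=\LL(W)$. A
solution $u$ of $(\star)$ defines the commuting square
$$\begin{matrix}
A_{01}=1\otimes A&\subset&A_{11}=B_1\otimes A\\
\cup&&\cup\\
A_{00}=k&\subset&A_{10}=u(B_1\otimes1)u^{-1}
\end{matrix}\qquad(\Box_u)$$
We recall how its lattice is defined \cite{js,ba}. The Jones tower of the upper
row is $A_{i1}=B_i\otimes A$, with Jones projections
$$e_i=s^{-1}\sum_{a,b}e_{ab}\otimes e_{ab}\in B_{i-1,i+1}\qquad(i\ge1).$$
The lower row is continued by letting $A_{i+1,0}$ be the algebra generated by
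$A_{i0}$ and $e_i$. Then $L(\Box_u)$ is the lattice of relative commutants
$A_{j1}'\cap A_{i0}$, $0\le j\le i$. For unitary $u$, Ocneanu's compactness
theorem \cite{js} identifies it with the standard invariant of the vertical
subfactor. As in \cite{ba}, that theorem serves only to interpret the result.

\begin{theo}
If $u$ satisfies $(\star)$ and $(H,v,\pi)$ is the minimal model for $u'$, then
$L(\Box_u)=L(v)$.
\end{theo}

{\em Proof.} The first step is the standard computation of the tower, as in
\cite{ksv,js,ba}.

{\em Step I.} We show that $A_{i0}=U_iB_iU_i^{-1}$, where $U_i=u^{[0,i]}$. This
holds for $i=0,1$. Let $i\ge1$ and $x=u_{i-1}$. The entries of $R=u^{[i-1,i+1]}$
are $x_{ac}\hat x_{bd}$, and the identities $x\hat x^t=1=x^t\hat x$ read
$$\sum_cx_{ac}\hat x_{bc}=\delta_{ab},\qquad
\sum_ax_{ac}\hat x_{ad}=\delta_{cd}.$$
Thus $Re_i=e_i=e_iR$, and conjugation by $U_{i+1}=U_{i-1}R$ fixes $e_i$. On
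$B_i$ it agrees with conjugation by $U_i$, since $u^{[i+1]}$ commutes with
$B_i$. Finally $B_i$ and $e_i$ generate $B_{i+1}$, because
$s(e_{ac}\otimes1)e_i(e_{db}\otimes1)=e_{ab}\otimes e_{cd}$. The claim follows by
induction.

{\em Step II.} Fix $j\le i$ and let $U=u^{[j,i]}$. In $A_{i1}$ the commutant of
$A_{j1}$ is $B_{ji}$, and the commutant of $A$ is $B_i$. Since $U_i=U_jU$ with
$U_j\in A_{j1}$, an element $T\in B_{ji}$ lies in $A_{i0}$ if and only if
$U^{-1}TU$ commutes with $A$. Hence
$$A_{j1}'\cap A_{i0}=B_{ji}\cap(UAU^{-1})'.$$
Using matrix units $f_{pq}$ of $A$, write $U=\sum X_{pq}\otimes f_{pq}$ and
$U^{-1}=\sum Y_{mn}\otimes f_{mn}$. Then
$$U(1\otimes f_{qm})U^{-1}=\sum_{p,n}X_{pq}Y_{mn}\otimes f_{pn},\qquad
U\odot U^-=\sum_{p,q,m,n}X_{pq}Y_{mn}\otimes f_{pq}\otimes f_{mn}.$$
So $A_{j1}'\cap A_{i0}$ and $\End(U\odot U^-)$ are the same subalgebra of
$B_{ji}$, namely the commutant of all the $X_{pq}Y_{mn}$. By (\ref{rep}),
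applied in the minimal model for $u$ to the corepresentation
$x\mapsto x^{[j,i]}$, we have $U\odot U^-=(u\odot u^-)^{[j,i]}$. Thus
$L(\Box_u)=L(u')$, and we conclude by (\ref{lat}) for $u'$. \fin

\section{Biunitaries and the $C^*$-norm}

Now $k=\mathbb C$, the spaces $V,W$ are Hilbert spaces, and bases are
orthonormal. An involution of a Hopf algebra is an algebra involution which is
preserved by $\Delta$ and $\varepsilon$ and satisfies $S(S(a^*)^*)=a$.
Woronowicz' axioms \cite{wo}, for a unitary matrix $v$ over a $C^*$-algebra $C$,
ask for three things: the entries of $v$ generate a dense $*$-subalgebra $C_0$;
some $*$-morphism $C\to C\otimes_{\min}C$ sends $v$ to $v\odot v$; and some
linear antimultiplicative $\kappa:C_0\to C_0$ satisfies $\kappa v=v^{-1}$ and
$\kappa(\kappa(a^*)^*)=a$.

\begin{defi}
A unitary $u\in\LL(V)\otimes\LL(W)$ is a twisted biunitary if
$(Q^t)^{-2}\,\hat u\,(Q^t)^2=(u^t)^{-1}$ for some positive invertible
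$Q\in\LL(V)$.
\end{defi}

In finite dimensions the twist has no effect. This is contained in So{\l}tan's
computation of the Kac quotients of the universal unitary quantum groups
\cite{so}. Here is a direct trace argument.

\begin{lemm}
Every twisted biunitary satisfies $(\star)$.
\end{lemm}

{\em Proof.} Choose the basis so that $D=Q^2=\mathrm{diag}(d_1,\ldots,d_s)$. Let
$p_{ab}=\mathrm{tr}(u_{ab}^*u_{ab})$, with $\mathrm{tr}$ the normalised trace of
$\LL(W)$. By unitarity $\hat u_{ab}=u_{ab}^*$, and all rows and columns of $p$
have sum $1$. The traces of the diagonal entries of $\hat uDu^t=D$ give
$\sum_bp_{ab}d_b=d_a$. Hence
$$\sum_{a,b}p_{ab}(d_a-d_b)^2=\sum_ad_a^2-2\sum_ad_a^2+\sum_bd_b^2=0.$$
So $u_{ab}=0$ whenever $d_a\ne d_b$, and $\hat u=D^{-1}\hat uD=(u^t)^{-1}$. \fin

\begin{theo}
Let $(H,v,\pi)$ be the minimal model for a twisted biunitary $u$. Then the Hopf
algebra $H$ has exactly one involution making $v$ unitary. For this involution:

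(i) $\pi$ is a $*$-representation.

(ii) $H$ has a largest $C^*$-norm.

(iii) The completion $\bar H$, with the matrix $v$, satisfies Woronowicz' axioms.
\end{theo}

{\em Proof.} Write $H=k[G]$ with $G$ generated by $u$. By Lemma 4.1 and
(\ref{hat}), $x_2=x$ on $G$. So $S^2v=v_2=v$, which shows that $S^2=\id$ and
that the entries of $v$ and $\hat v$ generate $H$. An involution making $v$
unitary exchanges $v_{ab}$ and $\hat v_{ab}$, so there is at most one.

Each $A_x$ is a tensor product of copies of $\LL(W)$ and $\LL(W)^{op}$, hence a
finite dimensional $C^*$-algebra for the factorwise adjoint. All the $x\in G$
are unitary. Indeed, $\odot$ preserves unitarity. Also, if $x\in G$ is unitary
then $\hat x^*=x^t=\hat x^{-1}$, so $\hat x$ is unitary, and so is its image
$x^-$ under the $*$-preserving anti-isomorphism $t:M_s(A_x)\to M_s(A_x^{op})$.

Give $P$ the involution $f^*(x)=f(x)^*$. Then $v$ is unitary, so
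$\hat v_{ab}=v_{ab}^*$ and $H$ is the $*$-subalgebra generated by the $v_{ab}$.
By their defining formulas $\Delta,\varepsilon,S$ and $\pi$ commute with $*$.
Together with $S^2=\id$, this gives the existence of the involution, and (i).

Every $C^*$-seminorm on $H$ is at most $1$ on the $v_{ab}$, so the supremum of
all of them is finite and is the largest one. It dominates
$f\mapsto\|f(x)\|$ for each $x\in G$, so it is a norm. This is (ii). By
maximality of this norm, the $*$-morphism
$\Delta:H\to\bar H\otimes_{\min}\bar H$ extends to $\bar H$. Taking $C_0=H$ and
$\kappa=S$ gives (iii). \fin

\end{document}
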